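# A short proof that shift Harnack inequalities are preserved under subordination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Schilling showed that the shift log-Harnack and shift power-Harnack inequalities are preserved under Bochner subordination. We derive their theorems from two elementary pathwise inequalities for subordinators. The method also weakens the integrability hypothesis of the power-Harnack theorem and improves its large-time rate; both improvements are optimal. One clause of their log-Harnack theorem is false as printed. We give a counterexample and prove that clause with the optimal exponent.

## 1. Results and earlier work

### 1.1 The theorems

Let $(S_t)$ be a subordinator with drift $b\ge0$ and Lévy measure $\nu$, so that
$$
\mathbb E e^{-uS_t}=e^{-t\phi(u)},\qquad \phi(u)=bu+\int_{(0,\infty)}(1-e^{-uy})\,\nu(dy),\qquad \int (y\wedge1)\,\nu(dy)<\infty .
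$$
Let $(P_t)$ be a measurable Markov semigroup on a Banach space. The subordinate semigroup is $P_t^\phi f(x)=\mathbb E[P_{S_t}f(x)]$.

Fix a point $x$, a shift $v$ and a power $p>1$, and write $f_v=f(\cdot+v)$. The shift Harnack inequalities of Wang [W] are
$$
P_t\log f(x)\le \log P_tf_v(x)+\Psi(t)\qquad (f\ge1), \tag{L}
$$
$$
(P_tf(x))^p\le e^{\Phi(t)}\,P_t(f_v^p)(x)\qquad (f\ge0), \tag{P}
$$
required for all $t>0$ and all bounded measurable $f$. We call $\Psi$ and $\Phi$ the *costs*.

Throughout, $\kappa_1>0$, $\kappa_2\in(0,1]$, and $C_i,H_i\ge0$. As in [DS], we always assume
$$
\liminf_{u\to\infty}\phi(u)u^{-\rho}>0\quad\text{for some }\rho\in(0,1]. \tag{H1}
$$
The letters $K,K'$ denote constants that do not depend on $t$.

**Theorem A.** *Suppose that $P$ satisfies* (L) *with cost $C_1t^{-\kappa_1}+C_2t^{\kappa_2}+C_3$. Let $\theta\in[\kappa_2,1]$, and assume one of the following:*

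*(i) $\int_{y\ge1}y^\theta\,\nu(dy)<\infty$;*

*(ii) $\theta>\kappa_2$ and $\limsup_{u\downarrow0}\phi(u)u^{-\theta}<\infty$.*

*Then $P^\phi$ satisfies* (L) *with cost*
$$
C_1K\,(t\wedge1)^{-\kappa_1/\rho}+C_2K'\,(t\vee1)^{\kappa_2/\theta}+C_3,
$$
*where $K=K(\phi,\rho,\kappa_1)$ and $K'=K'(\phi,\theta,\kappa_2)$.*

**Theorem B.** *Suppose that $P$ satisfies* (P) *with cost $H_1t^{-\kappa_1}+H_2t^{\kappa_2}+H_3$. Assume $\rho>\kappa_1/(1+\kappa_1)$ and*
$$
\int_{y\ge1}\exp\Big(\frac{H_2}{p-1}\,y^{\kappa_2}\Big)\,\nu(dy)<\infty. \tag{1}
$$
*Then $P^\phi$ satisfies* (P) *with cost*
$$
K\,(t\wedge1)^{-\kappa_1/(\rho-(1-\rho)\kappa_1)}+K'\,(t\vee1)+H_3,
$$
*where $K=K(\phi,\rho,\kappa_1,p,H_1)$ and $K'=K'(\phi,\kappa_2,p,H_2)$.*

The main results of [DS] are Theorems 2.2 and 2.3 there. (All references to [DS] are to the arXiv version.) They correspond to the statements above as follows.

- Theorem 2.2(a) is Theorem A(i) with $\theta=\kappa_2$.
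- Theorem 2.2(c) is Theorem A(ii).
- Theorem 2.3 is Theorem B under a stronger hypothesis, namely (1) with $rH_2$ in place of $H_2$ for some $r>1$.
- Theorem 2.2(b) assumes $\int_{y>0}y^\theta\,\nu(dy)<\infty$ for some $\theta\in[\kappa_2,1]$, and claims the rate $(t\vee1)^{\kappa_2}$. **This claim is false in general.** Theorem A(i) gives the rate $(t\vee1)^{\kappa_2/\theta}$, whose exponent is optimal. It also gives the printed rate for every subordinator for which that rate is valid. See Proposition 4.

### 1.2 Earlier proofs, and what is new

Gordina, Röckner and Wang [GRW] used Jensen's and Hölder's inequalities to reduce Harnack inequalities for $P^\phi$ to moment estimates for $S_t$. Both [DS] and this note use that reduction. All the work lies in the moment estimates.

| Quantity | Proof in [DS] | Proof here |
|---|---|---|
| $\mathbb E S_t^{-\kappa}$ | Gamma integral | Lemma 1 |
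| $\mathbb E e^{\lambda S_t^{-\kappa}}$ | Expansion in all negative moments, Stirling bounds, estimates of two series | Lemma 1 |
| $\mathbb E S_t^{\kappa}$, case (i) | Stopping, Dynkin's formula, smoothing, Taylor's formula | Lemma 2 |
| $\mathbb E e^{\lambda S_t^{\kappa}}$ | The same tools and Gronwall's lemma | Lemma 2 |
| $\mathbb E S_t^{\kappa}$, case (ii) | Fourier integral, comparison of Fourier and Laplace exponents | Markov's inequality |

The series argument comes from [GRW]; see also [WW]. Later papers refine the power moments [DSS, DSX]. Others treat submultiplicative moments by Itô's or Dynkin's formula and Gronwall's lemma [Kü, BKS], extending the classical criterion [S, Theorem 25.3]. I know of no later simplification of the two theorems.

The main simplification here is Lemma 1. It bounds $1/S_t$ pathwise by a power of a single random variable with an exponential tail, and both singular moments can be read off from it. Lemma 2 replaces the generator calculations by subadditivity.

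The ingredients are classical: Chernoff's bound for the lower tail of a subordinator (see, for example, [JP]), the probability integral transform, and Campbell's formulas. What is new is the resulting proof (Section 2), the weaker hypothesis (1), the improvement of $t\vee1$ to $(t\vee1)^{\kappa_2}$ in Theorem B (Section 3), and the counterexample and optimality statements (Section 4).

Section 2 is the whole proof of Theorems A and B. The auxiliary estimates of [DS] for general Lévy processes are neither used nor reproved.

## 2. The proof

Besides the Laplace transform, we use only the Poisson construction of a subordinator:
$$
S_t=bt+\sum_i y_i,
$$
where the jumps $y_i$ up to time $t$ form a Poisson process of intensity $t\nu$. For measurable $h\ge0$, Campbell's formulas [Ki, §3.2] state that
$$
\mathbb E\sum_i h(y_i)=t\int h\,d\nu,\qquad \log\mathbb E\exp\sum_i h(y_i)=t\int(e^h-1)\,d\nu . \tag{2}
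$$
For simple $h$ these follow from the mean and generating function of a Poisson variable. The general case follows by monotone convergence.

### 2.1 Small values of $S_t$

Write $\tau=t\wedge1$.

**Lemma 1.** *There is a constant $A=A(\phi,\rho)$ such that for every $t>0$ there is a random variable $W\ge1$ with*
$$
\mathbb E e^{W/2}\le4\qquad\text{and}\qquad \frac1{S_t}\le A\,\tau^{-1/\rho}\,W^{(1-\rho)/\rho}\quad\text{a.s.}
$$
*In particular, $S_t>0$ almost surely.*

*Proof.* By (H1), for small enough $c>0$ we have $\phi(u)\ge cu^\rho-1$ for all $u>0$. Hence $t\phi(u)\ge\tau\phi(u)\ge c\tau u^\rho-1$. Let $F$ be the distribution function of $S_t$. By Markov's inequality,
$$
F(s)\le e^{us}\,\mathbb E e^{-uS_t}\le \exp(us+1-c\tau u^\rho)\qquad(s\ge0,\ u>0).
$$
Put $W=1-\log F(S_t)$. As for any distribution function, $\mathbb P(F(S_t)\le z)\le z$ for $z\in[0,1]$. Therefore
$$
\mathbb E e^{W/2}\le\sqrt e\int_0^1z^{-1/2}\,dz<4.
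$$
Taking $s=S_t$ in the bound for $F$ gives
$$
c\tau u^\rho\le uS_t+W\qquad\text{for all }u>0\text{ simultaneously}.
$$
Choose $u=(2W/(c\tau))^{1/\rho}$. The left side equals $2W$, so $S_t\ge W/u$. This is the claim, with $A=(2/c)^{1/\rho}$. ∎

Let $\kappa>0$ and $\gamma=\kappa(1-\rho)/\rho$. Lemma 1 says that $S_t^{-\kappa}\le A^\kappa\tau^{-\kappa/\rho}W^\gamma$. Since $W^\gamma\le K e^{W/2}$, we get
$$
\mathbb E S_t^{-\kappa}\le K\tau^{-\kappa/\rho}. \tag{3}
$$

Now suppose $\rho>\kappa/(1+\kappa)$, which means $\gamma<1$. Given $\lambda\ge0$, put $a=2\lambda A^\kappa\tau^{-\kappa/\rho}$. The weighted arithmetic–geometric mean inequality gives
$$
2\lambda S_t^{-\kappa}\le aW^\gamma\le a^{1/(1-\gamma)}+W.
$$
Therefore
$$
\log\mathbb E e^{\lambda S_t^{-\kappa}}\le \tfrac12a^{1/(1-\gamma)}+\log4\le K\tau^{-\kappa/(\rho-(1-\rho)\kappa)}. \tag{4}
$$

### 2.2 Large values of $S_t$

**Lemma 2.** *Let $h:[0,\infty)\to[0,\infty)$ be continuous and concave, with $h(0)=0$. Then*
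$$
\mathbb E h(S_t)\le h(bt)+t\int h\,d\nu,\qquad \log\mathbb E e^{h(S_t)}\le h(bt)+t\int(e^h-1)\,d\nu .
$$

*Proof.* The function $h$ is subadditive and continuous, so $h(S_t)\le h(bt)+\sum_ih(y_i)$. Apply (2). ∎

For $0<\theta\le1$, the function $h_\theta(y)=y\wedge y^\theta$ is concave and satisfies $y^\theta\le1+h_\theta(y)$. For $\lambda\ge0$, Lemma 2 applied to $h_\theta$ and $\lambda h_\theta$ gives
$$
\mathbb E S_t^\theta\le1+t\Big(b+\int h_\theta\,d\nu\Big), \tag{5}
$$
$$
\log\mathbb E e^{\lambda S_t^\theta}\le\lambda+t\Big(\lambda b+\int(e^{\lambda h_\theta}-1)\,d\nu\Big). \tag{6}
$$
Both integrands are $O(y)$ on $(0,1)$, so each integral is finite as soon as its part over $[1,\infty)$ is finite.

### 2.3 Proof of Theorem A

Apply (L) at time $S_t>0$, take expectations, and use the concavity of the logarithm:
$$
P_t^\phi\log f(x)\le\log P_t^\phi f_v(x)+C_1\mathbb E S_t^{-\kappa_1}+C_2\mathbb E S_t^{\kappa_2}+C_3 .
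$$
The negative moment is bounded by (3). It remains to show that $\mathbb E S_t^{\kappa_2}\le K'R^{\kappa_2}$, where $R=(t\vee1)^{1/\theta}$.

In case (i), this follows from (5) and $\mathbb E S_t^{\kappa_2}\le(\mathbb E S_t^\theta)^{\kappa_2/\theta}$.

In case (ii), there is an $M$ with $\phi(u)\le Mu^\theta$ on $(0,1]$. For $z\ge1$, Markov's inequality gives
$$
\mathbb P(S_t>Rz)\le2\,\mathbb E\big(1-e^{-S_t/(Rz)}\big)\le2t\,\phi\big(1/(Rz)\big)\le2Mz^{-\theta}.
$$
Integrating against $\kappa_2z^{\kappa_2-1}dz$ yields $\mathbb E(S_t/R)^{\kappa_2}\le1+2M\kappa_2/(\theta-\kappa_2)$. ∎

### 2.4 Proof of Theorem B

Put $\lambda_i=H_i/(p-1)$, $g_1(s)=e^{\lambda_1s^{-\kappa_1}}$ and $g_2(s)=e^{\lambda_2s^{\kappa_2}}$. Apply (P) at time $S_t$, take $p$-th roots and then expectations. Hölder's inequality gives
$$
(P_t^\phi f(x))^p\le e^{H_3}\,\big(\mathbb E[g_1(S_t)g_2(S_t)]\big)^{p-1}\,P_t^\phi(f_v^p)(x).
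$$
Since $g_1$ is nonincreasing and $g_2$ is nondecreasing,
$$
g_1(s)g_2(s)+g_1(s')g_2(s')\le g_1(s)g_2(s')+g_1(s')g_2(s).
$$
Integrating both variables against the law of $S_t$ gives Chebyshev's inequality
$$
\mathbb E[g_1(S_t)g_2(S_t)]\le\mathbb E g_1(S_t)\;\mathbb E g_2(S_t).
$$
Bound the first factor by (4), and the second by (6) with $\theta=\kappa_2$. The integral in (6) is finite by (1). ∎

## 3. A better large-time rate

A different choice of $h$ in Lemma 2 improves Theorem B without any further hypothesis.

**Proposition 3.** *Let $0<\kappa\le1$ and $\lambda\ge0$. If $\int_{y\ge1}e^{\lambda y^\kappa}\nu(dy)<\infty$, then*
$$
\log\mathbb E e^{\lambda S_t^\kappa}\le K(t\vee1)^\kappa\qquad(t>0).
$$
*Consequently, Theorem B holds with $(t\vee1)^{\kappa_2}$ in place of $t\vee1$.*

*Proof.* The case $\lambda=0$ is trivial and the case $\kappa=1$ follows from (6). Assume $\lambda>0$ and $\kappa<1$. Put
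$$
R=t\vee1,\qquad h(y)=(R+y)^\kappa-R^\kappa .
$$
For $y>0$ write $m=y\wedge R$ and $n=y\vee R$. By concavity, $h(y)\le R^{\kappa-1}y$ and
$$
(n+m)^\kappa\le n^\kappa+\kappa n^{\kappa-1}m\le n^\kappa+\kappa m^\kappa .
$$
Since $R^\kappa\ge1$ and $n^\kappa+m^\kappa=R^\kappa+y^\kappa$, these two bounds give, respectively,
$$
1\wedge h(y)\le R^{\kappa-1}m,\qquad h(y)\le y^\kappa-(1-\kappa)m^\kappa .
$$
Now $e^{\lambda h}-1=e^{\lambda h}(1-e^{-\lambda h})\le(1+\lambda)(1\wedge h)e^{\lambda h}$. Hence
$$
e^{\lambda h(y)}-1\le(1+\lambda)R^{\kappa-1}\,me^{-\lambda(1-\kappa)m^\kappa}\,e^{\lambda y^\kappa}\le KR^{\kappa-1}(y\wedge1)e^{\lambda y^\kappa}.
$$
The last step holds because $me^{-\lambda(1-\kappa)m^\kappa}$ is at most $y$ and is also bounded by a constant depending only on $\lambda,\kappa$.

Finally, $S_t^\kappa\le R^\kappa+h(S_t)$ and $tR^{\kappa-1}\le R^\kappa$. Lemma 2 applied to $\lambda h$ therefore gives
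$$
\log\mathbb E e^{\lambda S_t^\kappa}\le R^\kappa\Big(\lambda+\lambda b+K\int(y\wedge1)e^{\lambda y^\kappa}\nu(dy)\Big).
$$
For the last assertion, use this bound in place of (6) in Section 2.4. ∎

## 4. The counterexample and optimality

We construct a semigroup for which the reduction to moments loses nothing. Its first coordinate records the elapsed time.

### 4.1 An extremal semigroup

For $s>0$ and $a\in\mathbb R$, put
$$
D(s)=s^{-\kappa_1}+s^{\kappa_2},\qquad q(a)=(a\vee0)^{\kappa_1},\qquad \ell(a)=\big(2+2|a|^{\kappa_1+\kappa_2}\big)^{-1/2}.
$$
Write $N(z,\sigma^2)$ for the normal law with mean $z$ and variance $\sigma^2\ge0$. The kernels
$$
(a,z)\longmapsto\delta_{a+s}\otimes N\big(z,\,q(a+s)-q(a)\big),\qquad s\ge0,
$$
form a Markov semigroup on $\mathbb R^2$, because the variances add. Let $(P_s)$ be its image under the homeomorphism $(a,z)\mapsto(a,\ell(a)z)$. At $x=(0,0)$ we have
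$$
P_s(x,\cdot)=\delta_s\otimes N\Big(0,\frac1{2D(s)}\Big).
$$

Take $v=(0,w)$ with $w>0$. For a random time $T\in(0,\infty)$, let $Q=\mathbb E[P_T(x,\cdot)]$, and let $Q'$ be the translate of $Q$ by $v$. These two measures have the same first marginal. So, whatever the law of $T$,
$$
L(a,z):=\frac{dQ}{dQ'}(a,z)=\exp\big((w^2-2wz)D(a)\big).
$$

We use two standard dualities for probability measures $Q=L\,Q'$; see [AC] for their role in shift Harnack inequalities. The first is the Donsker–Varadhan formula and the second is $L^p$ duality. The suprema are over bounded measurable $f$:
$$
\sup_{f\ge1}\Big(\int\log f\,dQ-\log\int f\,dQ'\Big)=\int\log L\,dQ,
$$
$$
\sup_{f\ge0,\ \int f^pdQ'=1}\Big(\int f\,dQ\Big)^p=\Big(\int L^{1/(p-1)}\,dQ\Big)^{p-1}.
$$
Compute the right sides by integrating first in the Gaussian variable $z$. This is allowed because the negative part of $\log L$ is always $Q$-integrable. The smallest possible costs in (L) and (P) for the mixture $Q$ are then
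$$
w^2\,\mathbb E D(T)\qquad\text{and}\qquad(p-1)\log\mathbb E\exp\Big(\frac{p\,w^2D(T)}{(p-1)^2}\Big). \tag{7}
$$

Taking $T$ constant shows that $P$ satisfies the hypotheses of Theorems A and B, with
$$
C_1=C_2=w^2,\qquad H_1=H_2=\frac{pw^2}{p-1},\qquad C_3=H_3=0.
$$
Taking $T=S_t$ in (7) gives the exact optimal costs for $P_t^\phi$.

### 4.2 Consequences

**Proposition 4.**

1. *Let $S$ satisfy* (H1). *The conclusion of Theorem A with the rate $(t\vee1)^{\kappa_2}$ holds for all semigroups as in that theorem if and only if $\int_{y\ge1}y\,\nu(dy)<\infty$.*
2. *Theorem 2.2(b) of* [DS] *is false for every $\kappa_2<1$. The exponent $\kappa_2/\theta$ cannot be lowered under its hypothesis, nor in either case of Theorem A.*
3. *Let $S$ satisfy* (H1). *If* (1) *fails, there is a semigroup as in Theorem B for which* (P) *holds for $P_t^\phi$ with no finite cost, at any $t>0$. Moreover, the exponent $\kappa_2$ obtained in Proposition 3 cannot be lowered.*

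*Proof.* (1) Sufficiency is Theorem A(i) with $\theta=1$. If the integral is infinite, then $\mathbb E S_1=\infty$ by (2). The strong law of large numbers gives $S_n/n\to\infty$ almost surely, and Fatou's lemma gives $n^{-\kappa_2}\mathbb E S_n^{\kappa_2}\to\infty$. By (7), the optimal cost in our example is not $O(t^{\kappa_2})$.

(2) Let $\kappa_2<\alpha<1$, and take
$$
b=1,\qquad\nu(dy)=\alpha y^{-1-\alpha}\mathbf 1_{\{y\ge1\}}\,dy.
$$
Then (H1) holds with $\rho=1$, and $\int_{y>0}y^\theta\nu(dy)<\infty$ for every $\theta\in[\kappa_2,\alpha)$. So the hypotheses of [DS, Theorem 2.2(b)] and of Theorem A(i) hold.

For $t\ge1$, the number of jumps larger than $t^{1/\alpha}$ up to time $t$ is Poisson with mean $1$. By (7) with $w=1$, every valid cost in (L) for $P^\phi$ satisfies
$$
\Psi(t)\ge\mathbb E S_t^{\kappa_2}\ge(1-e^{-1})\,t^{\kappa_2/\alpha}\qquad(t\ge1).
$$
This contradicts the claimed rate $t^{\kappa_2}$.

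For fixed $\theta<1$, letting $\alpha\downarrow\theta$ shows that no exponent smaller than $\kappa_2/\theta$ works. The same subordinator satisfies (ii) with $\theta=\alpha$, since $\phi(u)\le u+\Gamma(1-\alpha)u^\alpha$. This gives optimality in case (ii). For $\theta=1$, take $S_t=t$.

(3) If (1) fails, then $H_2>0$. Choose $w$ with $pw^2/(p-1)=H_2$, and put $\lambda=H_2/(p-1)$. Restrict to the event that exactly one jump of size at least $1$ occurs up to time $t$. This gives
$$
\mathbb E e^{\lambda S_t^{\kappa_2}}\ge t\,e^{-t\nu([1,\infty))}\int_{y\ge1}e^{\lambda y^{\kappa_2}}\nu(dy)=\infty .
$$
So the second cost in (7) is infinite. The last assertion follows from (7) with $S_t=t$. ∎

The error in [DS] lies in the last sentence of Theorem 3.1(b) there. The displayed estimate preceding that sentence has order $t^{\kappa/\theta}$ for large $t$, in agreement with Theorem A, but it is then summarised as $O(t^\kappa)$.
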